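\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ran}{\operatorname{Ran}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Continuity of the IDS in the disorder]
{A Short Proof that the Integrated Density of States
is H\"older Continuous in the Disorder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hislop, Klopp and Schenker showed that the integrated density of states (IDS)
of a random Schr\"odinger operator $H_0+\lambda V_\omega$, on $\Z^d$ or $\R^d$,
is H\"older continuous in $\lambda$, including at $\lambda=0$, at energies
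where the IDS of $H_0$ is H\"older continuous. We give a short, self-contained
proof of their theorem and of the estimate in the energy on which it rests.
If the IDS of $H_0$ has H\"older exponent $q_1$, the proof gives the exponent
$q_1/(q_1+2)$ in place of $q_1/(2q_1+3)$.
\end{abstract}

\maketitle

\section{Introduction and Results}

This note contains an elementary proof of the theorem of Hislop, Klopp and
Schenker \cite[Theorem 1.2]{HKS} on the dependence of the integrated density of
states (IDS) on the strength of the disorder. The setting is that of
\cite{HKS}. The random operators are
\[
H_\lambda=H_0+\lambda V_\omega,\qquad \lambda\in\R,
\]
acting on $L^2(\R^d)$ or $\ell^2(\Z^d)$. On $\R^d$, the background
$H_0=(-i\nabla-A_0)^2+V_0$ is self-adjoint, is bounded below, and has
$C_0^\infty(\R^d)$ as a core. On $\Z^d$, it is a bounded self-adjoint hopping
matrix. In both cases $H_0$ commutes with magnetic translations
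$(U_j\psi)(x)=e^{i\phi_j(x)}\psi(x-j)$, $j\in\Z^d$. The random potential is
\begin{equation}\label{pot}
V=V_\omega=\sum_{j\in\Z^d}\omega_ju_j,\qquad u_j(x)=u(x-j).
\end{equation}
Let $\chi_j$ be the indicator function of the unit cube centered at $j$, or of
the site $j$. As in \cite[Section 3]{HKS}, the IDS is
\begin{equation}\label{ids}
N_\lambda(E)=\E\{\Tr\chi_0\one_{(-\infty,E]}(H_\lambda)\chi_0\}.
\end{equation}
We suppose throughout that $H_0$ admits an IDS, that is, $N_0(E)<\infty$ for
all $E$. Then each $N_\lambda$ is finite too, by Lemma \ref{compare} below.
The assumptions on the potential are the following.

\medskip
\noindent{\bf Hypothesis (H1).} {\it The $\omega_j$ are independent and have a
common density $h$, which is bounded and compactly supported.}

\medskip
\noindent{\bf Hypothesis (H2).} {\it On $\R^d$, the function $u$ is
nonnegative, bounded and compactly supported. On $\Z^d$, $u=\chi_0$.}

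\medskip
\noindent The lower bound for $u$ on an open set, assumed in \cite{HKS}, is not
needed. We fix $v>0$ such that $|\omega_j|\le v$ and $\|V_\omega\|\le v$ for
all $j$ and $\omega$.

We say that $N_0$ is \emph{H\"older continuous with exponent $q_1\in(0,1]$
around} a bounded interval $I$ if
\begin{equation}\label{holder0}
N_0(E+r)-N_0(E-r)\le C_0r^{q_1}\qquad\text{for } E\in I,\ 0<r\le1.
\end{equation}
This holds whenever $N_0$ is $q_1$-H\"older on a neighborhood of $\overline I$.
It is the form in which the hypothesis of \cite{HKS} is used there, and in
which it has to be understood; see section 4.

The first result concerns continuity in the energy, uniformly in $\lambda$.

\begin{theorem}\label{energy}
Assume (H1) and (H2), and let $I,J\subset\R$ be bounded intervals. There is a
constant $C$ such that, for all $E\in I$, $\lambda\in J$, $0<\eps\le1$ and
$r>0$,
\begin{equation}\label{master}
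N_\lambda(E+\eps)-N_\lambda(E-\eps)
\le 2\bigl[N_0(E+r)-N_0(E-r)\bigr]+\frac{C\eps}{r^2}.
\end{equation}
If \eqref{holder0} holds, the left side is at most
$(2C_0+C)\,\eps^{q_1/(q_1+2)}$.
\end{theorem}

The H\"older bound is due to Combes, Hislop and Klopp \cite{CHK1}, and is
recalled in \cite[Theorem 1.1]{HKS}. On $\R^d$ it is obtained there for
exponents strictly below $q_1/(q_1+2)$. The main theorem is the next one.

\begin{theorem}\label{main}
Assume (H1) and (H2), let $I,J\subset\R$ be bounded intervals, and suppose that
\eqref{holder0} holds. There is a constant $C$ such that
\begin{equation}\label{mainbound}
|N_\lambda(E)-N_{\lambda'}(E)|\le C|\lambda-\lambda'|^{q_1/(q_1+2)}
\qquad\text{for } E\in I,\ \lambda,\lambda'\in J.
\end{equation}
\end{theorem}

In \cite{HKS} this bound is proved with exponents $q_2\le2q/(q+3)$, where
$q\le q_1/(q_1+2)$, so that $q_2\le q_1/(2q_1+3)$. Since $J$ is bounded,
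\eqref{mainbound} implies the bound for all these exponents.

The original proof has two parts. The first is the finite-volume Wegner
estimate of \cite{CHK1}, which on $\R^d$ depends on the $L^p$-theory of the
spectral shift function \cite{CHN}. The second passes from $E$ to $\lambda$ by
the Helffer--Sj\"ostrand formula and a resolvent expansion. Hislop and Marx
\cite{HM1,HM2} and Shamis \cite{Sh} later studied the dependence of the IDS on
the whole single-site distribution, and Shamis's use of the Ky Fan inequality
gives a short substitute for the second part. These works take continuity in
the energy as an input, however. For a bounded potential that input is the real
difficulty, because the passage to $\lambda$ needs only the monotonicity of the
IDS (Lemma \ref{compare}).

Our main simplification is therefore in the proof of Theorem \ref{energy}. We
keep from \cite{CHK1} the idea of splitting off the spectral subspace of $H_0$
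for a window of width $r$. We treat the remainder by spectral averaging, as
Combes, Hislop and Klopp did in their optimal Wegner estimate at fixed disorder
\cite[Section 2]{CHK2}, which is the closest earlier argument. There the
remainder involves $V(H_0+M)^{-2}V$. As $(H_0+M)^{-2}$ need not be locally
trace class, they separate overlapping from disjoint pairs of sites, iterate
the Cauchy--Schwarz inequality, and prove trace-class estimates for the
resulting products. We instead discard the high energies of $H_0$ at the start,
at the cost of a factor $2$. After that, one triangle inequality for the
Hilbert--Schmidt norm per unit volume suffices in every dimension. No spectral
shift function, unique continuation, finite-volume approximation or almost
analytic extension is used. On the lattice, a bound of the type \eqref{master}
was proved in infinite volume by Schenker \cite{S}, by means of a Fourier
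transform. The three lemmas that we use are standard, and we prove each of
them.

The two corollaries of \cite{HKS} follow as well, the first with a better
exponent.

\begin{corollary}\label{weak}
Assume (H1), (H2) and \eqref{holder0}. Then
$|N_\lambda(E)-N_0(E)|\le C_0(v|\lambda|)^{q_1}$ for $E\in I$ and
$|\lambda|\le1/v$.
\end{corollary}

\begin{corollary}\label{cont}
Assume (H1) and (H2), and let $N_0$ be continuous at $E$. Then every
$N_\lambda$ is continuous at $E$, and $\lambda\mapsto N_\lambda(E)$ is
continuous on $\R$.
\end{corollary}

Section 2 contains the proof of Theorem \ref{energy}, and section 3 those of
Theorem \ref{main} and the corollaries. In section 4 we comment on the
hypothesis \eqref{holder0} and on the exponents.

\section{Proof of Theorem \ref{energy}}

We write $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_2$ for the operator, trace
and Hilbert--Schmidt norms. For a measurable, uniformly bounded family of
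operators $A=A_\omega$, put
\[
\|A\|_\tau=\bigl(\E\|A\chi_0\|_2^2\bigr)^{1/2}\in[0,\infty].
\]
This quantity obeys the triangle inequality, and
$\|\one_{(a,b]}(H_\lambda)\|_\tau^2=N_\lambda(b)-N_\lambda(a)$. Call $A$
\emph{covariant} if $U_jA_\omega U_j^*=A_{T_j\omega}$ for all $j$, where
$(T_j\omega)_k=\omega_{k-j}$. The potential $V$ and all bounded functions of the
$H_\lambda$ are covariant, and so are products and adjoints of covariant
operators. For covariant $A$, translation by $-j$ gives
\begin{equation}\label{adjoint}
\|A\|_\tau^2=\sum_j\E\|\chi_jA\chi_0\|_2^2
=\sum_j\E\|\chi_0A\chi_{-j}\|_2^2=\|A^*\|_\tau^2 .
\end{equation}
Consequently, if $A$ and $B$ are covariant,
\begin{equation}\label{ideal}
\|AB\|_\tau=\|B^*A^*\|_\tau\le\|A\|_\tau\,\sup_\omega\|B_\omega\|.
\end{equation}

The first lemma is the spectral averaging bound \cite{KS,CH}.

\begin{lemma}\label{average}
Let $K$ be self-adjoint, let $w\ge0$ be bounded, and let
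$\Delta=(E-\eps,E+\eps]$. For every vector $\varphi$,
\[
\int_\R\|\one_\Delta(K+tw)\,w\varphi\|^2\,dt\le2\pi\eps\,\|w^{1/2}\varphi\|^2.
\]
\end{lemma}

\begin{proof}
For $\Im t\le0$, set $\psi_t=(K+tw-E-i\eps)^{-1}w\varphi$ and
$m(t)=\langle w\varphi,\psi_t\rangle$, the inner product being linear in its
second argument. The function $m$ is bounded and analytic on the closed lower
half-plane, and
\[
\Im m(t)=\eps\|\psi_t\|^2+|\Im t|\,\|w^{1/2}\psi_t\|^2 .
\]
Since also $|m(t)|\le\|w^{1/2}\varphi\|\,\|w^{1/2}\psi_t\|$, we get
$|\Im t|\,|m(t)|\le\|w^{1/2}\varphi\|^2$. By the Poisson formula, for $s>0$,
\[
\int_\R\frac{s^2}{t^2+s^2}\,\eps\|\psi_t\|^2\,dt
=\pi s\Im m(-is)\le\pi\|w^{1/2}\varphi\|^2 .
\]
Let $s\to\infty$, and note that
$\|\one_\Delta(K+tw)w\varphi\|^2\le2\eps^2\|\psi_t\|^2$ for real $t$.
\end{proof}

The second lemma supplies a high-energy cutoff with a summable kernel. It
involves $H_0$ alone.

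\begin{lemma}\label{cutoff}
For every $b\in\R$ there is a bounded function $f\ge0$, with $f\ge1$ on
$\sigma(H_0)\cap(-\infty,b]$, such that $F=f(H_0)$ satisfies
$\sum_j\|\chi_jF\chi_0\|_2<\infty$.
\end{lemma}

On $\Z^d$, take $F=1$. On $\R^d$ with $V_0$ bounded below, take $F=e^{b-H_0}$,
whose kernel is bounded by $Ce^{-|x-y|^2/4}$ by the diamagnetic inequality. To
cover every $H_0$ allowed in section 1, we give the following Combes--Thomas
argument \cite{CT}; see \cite{GK} for general kernel estimates of this kind.

\begin{proof}
Choose $M$ with $H_0+M\ge2$ and $b+M\ge2$, and let $R=(H_0+M)^{-1}$. Put
$F=g(R)$, where $0\le g\in C_0^\infty((0,\infty))$ and $g\ge1$ on
$[(b+M)^{-1},1/2]$. Since $F$ commutes with the $U_j$ and $N_0$ is finite,
\[
\|\chi_jF\chi_0\|_1\le\|\chi_jF^{1/2}\|_2\|F^{1/2}\chi_0\|_2
=\Tr\chi_0F\chi_0<\infty .
\]
As $\|A\|_2^2\le\|A\|_1\|A\|$, it is enough to show that $\|\chi_jF\chi_0\|$
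decays faster than any power of $|j|$.

For $j\ne0$, let $\rho(x)=|j|\sin(j\cdot x/|j|^2)$. This function is smooth and
bounded, with $|\nabla\rho|\le1$, $\rho(0)=0$ and $\rho(j)\ge|j|/2$. For
$\varphi$ in the core $C_0^\infty(\R^d)$,
\[
\Re\langle e^\rho\varphi,e^\rho(H_0+M)\varphi\rangle
=\langle e^\rho\varphi,(H_0+M-|\nabla\rho|^2)e^\rho\varphi\rangle
\ge\|e^\rho\varphi\|^2 .
\]
Hence $\|e^\rho Re^{-\rho}\|\le1$. The exponential series gives
$\|e^\rho e^{itR}e^{-\rho}\|\le e^{|t|}$, and so
$\|\chi_je^{itR}\chi_0\|\le\min\{1,e^{\sqrt d+|t|-|j|/2}\}$. Writing
$F=\int\hat g(t)e^{itR}\,dt$, we find
\[
\|\chi_jF\chi_0\|\le e^{\sqrt d-|j|/4}\int_\R|\hat g(t)|\,dt
+\int_{|t|>|j|/4}|\hat g(t)|\,dt .
\]
This has the required decay, because $\hat g$ is a Schwartz function.
\end{proof}

\begin{proof}[Proof of Theorem \ref{energy}]
Let $L=1+v\sup_{\lambda\in J}|\lambda|$, and take $F=f(H_0)$ from Lemma
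\ref{cutoff} with $b=\sup I+2L$. The operator $F$ is not random, and it does
not depend on $E$, $\lambda$, $\eps$ or $r$. By the lemma and (H2), both
$\|F\|_\tau$ and $S=\sum_j\|u_j^{1/2}F\chi_0\|_2$ are finite. Put
\[
P=\one_{(E-\eps,E+\eps]}(H_\lambda),\qquad Q=\one_{(E-r,E+r]}(H_0).
\]

For every $x\in\sigma(H_0)$,
\[
1\le\one_{(E-r,E+r]}(x)+\frac{f(x)^2(x-E)^2}{r^2}+\frac{(x-E)^2}{4L^2}.
\]
Indeed, if the first term vanishes, then the second is at least $1$ when
$x\le b$, and the third is at least $1$ when $x>b$. A vector $\psi\in\Ran P$
satisfies $\|(H_0-E)\psi\|\le(\eps+v|\lambda|)\|\psi\|\le L\|\psi\|$, so the
spectral theorem gives
\[
\|\psi\|^2\le\|Q\psi\|^2+r^{-2}\|F(H_0-E)\psi\|^2+\tfrac14\|\psi\|^2 .
\]
Move the last term to the left. Then take $\psi=P\chi_0e_n$, where $(e_n)$ is a
fixed orthonormal basis, sum over $n$, and take the expectation:
\[
\|P\|_\tau^2\le2\|QP\|_\tau^2+2r^{-2}\|F(H_0-E)P\|_\tau^2 .
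\]
Now $F(H_0-E)P=F(H_\lambda-E)P-\lambda FVP$, and $\|(H_\lambda-E)P\|\le\eps$.
By \eqref{adjoint} and \eqref{ideal},
\begin{equation}\label{split}
\|P\|_\tau^2\le2\|Q\|_\tau^2
+4r^{-2}\bigl(\eps^2\|F\|_\tau^2+\lambda^2\|PVF\|_\tau^2\bigr).
\end{equation}

It remains to bound the last term, and we may suppose $\lambda\neq0$. Fix $j$
and condition on the $\omega_k$ with $k\ne j$. The variable $t=\lambda\omega_j$
has density at most $\|h\|_\infty/|\lambda|$. Lemma \ref{average} with $w=u_j$
and $\varphi=F\chi_0e_n$, summed over $n$, yields
\begin{equation}\label{site}
\|Pu_jF\|_\tau^2\le\frac{2\pi\|h\|_\infty\,\eps}{|\lambda|}\,
\|u_j^{1/2}F\chi_0\|_2^2 .
\end{equation}
The series \eqref{pot} converges strongly, so the triangle inequality and
Fatou's lemma give
\[
\|PVF\|_\tau\le v\sum_j\|Pu_jF\|_\tau
\le vS\Bigl(\frac{2\pi\|h\|_\infty\,\eps}{|\lambda|}\Bigr)^{1/2}.
\]
Thus \eqref{split} becomes
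\[
\|P\|_\tau^2\le2\|Q\|_\tau^2+\frac{4\eps}{r^2}
\bigl(\eps\|F\|_\tau^2+2\pi\|h\|_\infty v^2S^2|\lambda|\bigr),
\]
which proves \eqref{master}. For the last assertion, take
$r=\eps^{1/(q_1+2)}$.
\end{proof}

\section{Proof of Theorem \ref{main}}

We need the monotonicity of the IDS in the potential. This familiar fact is
usually obtained from the min-max principle in finite volume. We deduce it
directly from \eqref{ids}, by the comparison of projections of Murray and von
Neumann \cite{MvN}. From section 2, only \eqref{adjoint} is used.

\begin{lemma}\label{compare}
Let $\delta\in\R$, and suppose that $(\lambda'-\lambda)V_\omega\le\delta$ for
all $\omega$. Then $N_\lambda(E)\le N_{\lambda'}(E+\delta)$ for all $E$.
\end{lemma}

\begin{proof}
Let $P=\one_{(-\infty,E]}(H_\lambda)$ and
$P'=\one_{(-\infty,E+\delta]}(H_{\lambda'})$. A nonzero $\psi\in\Ran P$ lies in
the domain of $H_0$ and satisfies
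$\langle\psi,H_{\lambda'}\psi\rangle\le(E+\delta)\|\psi\|^2$, so $P'\psi\ne0$.
Hence $A=P'P$ has the same kernel as $P$. The partial isometry $W$ in the polar
decomposition of $A$ therefore satisfies $W^*W=P$ and $WW^*\le P'$. It is
covariant, being the strong limit of $A(A^*A+1/n)^{-1/2}$. By \eqref{adjoint},
\[
N_\lambda(E)=\|W\|_\tau^2=\|W^*\|_\tau^2\le N_{\lambda'}(E+\delta).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $\eps=v|\lambda-\lambda'|$. Two applications of Lemma \ref{compare} give
$N_\lambda(E-\eps)\le N_{\lambda'}(E)\le N_\lambda(E+\eps)$, and therefore
\begin{equation}\label{sandwich}
|N_\lambda(E)-N_{\lambda'}(E)|\le N_\lambda(E+\eps)-N_\lambda(E-\eps).
\end{equation}
If $\eps\le1$, then \eqref{mainbound} follows from Theorem \ref{energy}. The
general case follows by dividing $J$ into finitely many intervals of length at
most $1/v$.
\end{proof}

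Corollary \ref{weak} results from \eqref{holder0} and the case $\lambda=0$ of
\eqref{sandwich}.

\begin{proof}[Proof of Corollary \ref{cont}]
In \eqref{master}, let $\eps\to0$ and then $r\to0$. This shows that
$N_\lambda(E+\eps)-N_\lambda(E-\eps)\to0$ as $\eps\to0$, which is continuity of
$N_\lambda$ at $E$. Continuity in $\lambda$ then follows from \eqref{sandwich}.
\end{proof}

\section{Additional Comments}

The hypothesis in \cite{HKS} is worded as H\"older continuity of $N_0$ on an
interval $I$. The result there is local in the energy: its constants involve
local trace norms that grow with the energy, and its proof uses $N_0$ on
windows extending to both sides of each $E\in I$. This is why we take $I$
bounded and state the hypothesis as \eqref{holder0}.

Some information beyond the endpoints of $I$ is indispensable. Let $H_0$ be the
Landau Hamiltonian on $\R^2$ with unit field, so that $H_0\ge1$ and
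$N_0=1/(2\pi)$ on $[1,3)$. Let $u=\chi_0$, and let the $\omega_j$ be uniform on
$[1,2]$. Then $V\ge1$, so $N_\lambda(E)=0$ whenever $\lambda>0$ and
$E<1+\lambda$. For $I=[1,2]$ or $I=(1,2)$, the function $N_0$ is constant on
$I$, and yet $\sup_{E\in I}|N_\lambda(E)-N_0(E)|\ge1/(2\pi)$ for all
$\lambda>0$. For the same potential and any $H_0$, Lemma \ref{compare} gives
\[
N_0(E+\lambda)-N_0(E-\lambda)\le N_{-\lambda}(E)-N_\lambda(E),\qquad\lambda>0 .
\]
Thus the conclusion of Corollary \ref{weak} implies a bound of the form
\eqref{holder0} with the same exponent, and that exponent cannot be improved in
general.

We do not claim that the exponent in Theorem \ref{main} is optimal. By
\eqref{sandwich}, any modulus of continuity in $E$ that is uniform in $\lambda$
passes to $\lambda$ without loss, and on the lattice better moduli are known.
There, \eqref{site} with $F=1$ and $j=0$ is Wegner's estimate \cite{W}, up to a
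constant factor. Together with Lemma \ref{compare} and \eqref{holder0}, it
gives
\[
N_\lambda(E+\eps)-N_\lambda(E-\eps)
\le C\min\bigl\{\eps/|\lambda|,\ (\eps+|\lambda|)^{q_1}\bigr\}
\le C'\eps^{q_1/(q_1+1)},
\]
which is the exponent found in \cite{S}. For translation-invariant hopping,
centered random variables and $q_1=1$, Fischer and Hasler \cite{FH1} reach
every exponent below $2/3$; see also \cite{FH2}. By \eqref{sandwich}, the same
exponents hold in the disorder for those models.

\begin{thebibliography}{99}

\bibitem{CH} J.-M. Combes, P. D. Hislop: Localization for some continuous,
random Hamiltonians in $d$ dimensions, {\it J. Funct. Anal.} {\bf 124},
149--180 (1994).

\bibitem{CHK1} J.-M. Combes, P. D. Hislop, F. Klopp: H\"older continuity of the
integrated density of states for some random operators at all energies,
{\it Int. Math. Res. Not.} {\bf 2003}, no.~4, 179--209.

\bibitem{CHK2} J.-M. Combes, P. D. Hislop, F. Klopp: An optimal Wegner estimate
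and its application to the global continuity of the integrated density of
states for random Schr\"odinger operators, {\it Duke Math. J.} {\bf 140},
469--498 (2007).

\bibitem{CHN} J.-M. Combes, P. D. Hislop, S. Nakamura: The $L^p$-theory of the
spectral shift function, the Wegner estimate, and the integrated density of
states for some random operators, {\it Commun. Math. Phys.} {\bf 218},
113--130 (2001).

\bibitem{CT} J.-M. Combes, L. Thomas: Asymptotic behaviour of eigenfunctions
for multiparticle Schr\"odinger operators, {\it Commun. Math. Phys.} {\bf 34},
251--270 (1973).

\bibitem{FH1} J. Fischer, D. Hasler: On H\"older equicontinuity of the
integrated density of states for random Schr\"odinger operators on $\Z^d$,
arXiv:2611.25077 (2026).

\bibitem{FH2} J. Fischer, D. Hasler: On Lipschitz equicontinuity of random
Schr\"odinger operators on lattices, arXiv:2611.32521 (2026).

\bibitem{GK} F. Germinet, A. Klein: Operator kernel estimates for functions of
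generalized Schr\"odinger operators, {\it Proc. Amer. Math. Soc.} {\bf 131},
911--920 (2003).

\bibitem{HKS} P. D. Hislop, F. Klopp, J. H. Schenker: Continuity with respect
to disorder of the integrated density of states, {\it Illinois J. Math.}
{\bf 49}, 893--904 (2005); arXiv:math-ph/0409007.

\bibitem{HM1} P. D. Hislop, C. A. Marx: Dependence of the density of states on
the probability distribution for discrete random Schr\"odinger operators,
{\it Int. Math. Res. Not.}, doi:10.1093/imrn/rny156; arXiv:1804.02444 (2018).

\bibitem{HM2} P. D. Hislop, C. A. Marx: Dependence of the density of states on
the probability distribution, part II: Schr\"odinger operators on $\R^d$ and
non-compactly supported probability measures, arXiv:1904.01118 (2019).

\bibitem{KS} S. Kotani, B. Simon: Localization in general one-dimensional
random systems. II. Continuum Schr\"odinger operators, {\it Commun. Math.
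Phys.} {\bf 112}, 103--119 (1987).

\bibitem{MvN} F. J. Murray, J. von Neumann: On rings of operators, {\it Ann. of
Math.} {\bf 37}, 116--229 (1936).

\bibitem{S} J. H. Schenker: H\"older equicontinuity of the integrated density
of states at weak disorder, {\it Lett. Math. Phys.} {\bf 70}, 195--209 (2004).

\bibitem{Sh} M. Shamis: On the continuity of the integrated density of states
in the disorder, {\it Int. Math. Res. Not.}; arXiv:1903.12222 (2019).

\bibitem{W} F. Wegner: Bounds on the density of states in disordered systems,
{\it Z. Phys. B} {\bf 44}, 9--15 (1981).

\end{thebibliography}

\end{document}
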